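\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\texttt{OPT}}
\newcommand{\Alg}{\texttt{ALG}}
\newcommand{\SSMQ}{\texttt{SSMQ}}
\newcommand{\OSQ}{\texttt{OSQ}}
\newcommand{\spara}[1]{\smallbreak\noindent\textbf{#1}}

\title{Stochastic Submodular Maximization with Few Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a monotone submodular function and a matroid whose elements are independently active with probability at least $p$, the goal of Stochastic Submodular Maximization with Queries (\SSMQ) is to query few elements, so that the active ones among them contain a solution comparable to the best active solution overall. \citet{dkp} showed that one round of $1/p$ queries per unit of rank retains a $(1-1/e)^2\approx0.40$ fraction of the expected optimum, and that one round cannot retain more than $1-1/e$. We show that $1-1/e$ is the optimal ratio for \SSMQ, but that one round does not attain it. Our algorithm achieves $1-1/e-\varepsilon$ for every matroid with $O(1/\varepsilon)$ rounds and $O_\varepsilon(1/p)$ queries per unit of rank, and no amount of adaptivity does better as $p\to0$. In a single round it achieves $0.543$ for every matroid, and $1-1/e-\varepsilon$ for partition matroids with unit capacities. Once capacities of two are allowed, every one-round algorithm with $O(1/p)$ queries per unit of rank stays below $1-1/e$ by an absolute constant.
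\end{abstract}

\section{Introduction}

In kidney exchange and online labor markets, an option must be checked before it can be used, and checks are expensive~\citep{blum}. To study such settings beyond matching, \citet{dkp} posed the following sparsification problem. We are given a monotone submodular function $f$ and a matroid $\calM=(V,\calI)$ of rank $r$. A hidden set $R\subseteq V$ of \emph{active} elements contains each element independently with probability at least $p$. In the first stage, an algorithm queries a set $Q\subseteq V$. In the second stage, it optimizes over the queried elements that turned out to be active:
\begin{subequations}\label{eq:problem}
\begin{align}
\text{Maximize:}&\quad \E\Big[\max_{S\subseteq Q\cap R,\ S\in\calI}f(S)\Big],\\
\text{subject to:}&\quad \E|Q|\le d\cdot r .
\end{align}
\end{subequations}
The \emph{degree} $d$ may depend on $p$, but not on the size of the instance. The benchmark is the value obtained by querying all of $V$. We call this problem \SSMQ, and we also allow the queries to be made in several rounds.

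As an example, consider a recommender that displays a diverse slate of products, with a quota for each category. Whether a product can be delivered is known only after asking its supplier. The recommender would like to ask about a few candidates per position, in few batches, and still do nearly as well as if it knew the whole inventory.

For additive $f$, one round of degree $\ln(1/\varepsilon)/p$ gives ratio $1-\varepsilon$. For submodular $f$, \citet{dkp} obtain $(1-1/e)^2$ and prove an upper bound of $1-1/e$, leaving the gap open. Two obstacles stand in the way of closing it. First, their analysis pays $1-1/e$ once for making the elements of the optimum independent of each other, and again for restoring feasibility. Second, querying more does not help every element. An element that the optimum uses almost whenever it is active cannot be made available any more often.

Our main contribution is to determine the optimal ratio for \SSMQ. We give an algorithm that, with $t$ rounds of degree $\ln(1/\varepsilon)/p$ each, has ratio
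\[
\frac{1-1/e-\varepsilon}{1+\kappa/t},\qquad\text{where}\quad \kappa=e^{-(1-1/e)}-e^{-1}\approx0.164 .
\]
This tends to $1-1/e$, which we show is optimal for any number of rounds. For $t=1$ it raises the best known ratio from $0.40$ to $0.543$. We also decide whether the upper bound of \citet{dkp} can be met in one round with degree $O(1/p)$. It can for partition matroids with unit capacities, and it cannot in general (see Table~\ref{tab:results}). We do not determine the exact one-round constant for general matroids.

On the technical side, our analysis resembles the one that \citet{o2ssm} developed for online two-stage submodular maximization. They round a fractional first-stage decision, and certify its value by a second rounding that exists only in the analysis. That rounding thins the selected ground set and then resolves contention, and it is justified by showing that the thinned set has \emph{submodular dominance}. We establish dominance for the set that \emph{remains after} contention is resolved. To do so, we thin the queried set into Poisson arrivals and resolve contention by matroid exchanges over time. Elements that can be oversampled then pay the factor $1-1/e$ only once. The other elements are queried with certainty, so the value they lose can be charged to the algorithm's own solution.

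\section{Related work}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
\textbf{Reference}&\textbf{Matroid}&\textbf{Rounds}&\textbf{Degree}&\textbf{Ratio}\\
\midrule
\citet{dkp}&Any&1&$1/p$&$(1-1/e)^2\approx0.40$\\
\citet{dkp}&Uniform&1&$1/p$&$(1-1/e)(1-1/\sqrt{r+3})$\\
\citet{dkp}&Uniform&1&Any&at most $1-1/e$\\
\midrule
Theorem~\ref{thm:main}&Any&1&$9/p$&$0.543$\\
Theorem~\ref{thm:main}&Any&$O(1/\varepsilon)$&$O(\log(1/\varepsilon)/(\varepsilon p))$&$1-1/e-\varepsilon$\\
Theorem~\ref{thm:partition}&Partition, capacity $1$&1&$1/(\varepsilon p)$&$1-1/e-\varepsilon$\\
\midrule
Theorem~\ref{thm:adaptive}&Partition, capacity $1$&Any&Any&at most $1-1/e+O(p)$\\
Theorem~\ref{thm:oneround}&Partition, capacity $\le L$&1&$o(p^{-L})$&at most $1-1/e-\eta_L$\\
\bottomrule
\end{tabular}
\caption{Results for \SSMQ\ with a monotone submodular objective. ``Any'' degree means any bound independent of the instance size. The upper bounds concern small $p$. For each $L\ge2$, the constant $\eta_L>0$ does not depend on $p$.}
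\label{tab:results}
\end{table}

\spara{Stochastic Packing with Queries.}
The closest work is that of \citet{dkp}. Their generic algorithm queries each element with probability proportional to its marginal in the optimum, and they too use contention resolution only in the analysis. One round of our algorithm is theirs with a larger sampling rate; what is new is the analysis. They also treat special cases with coverage objectives, and observe that degree $\Omega(1/p)$ is needed for any constant ratio. \citet{my} study submodular objectives with adaptive queries. Their method is based on local search, and to our knowledge its guarantee for a matroid is about $1/2$.

\spara{Stochastic Matching.}
The query model was introduced for matchings by \citet{blum}. Our division of the elements according to their marginals is the crucial/non-crucial decomposition of that literature~\citep{bfhr,bdh}. One round achieves ratio $1-\varepsilon$ there~\citep{bdh,abgr,behnezhad}, and degree $O_\varepsilon(1/p)$ was recently shown to suffice even with weights~\citep{settling}. These results concern additive objectives. For submodular objectives, Section~\ref{sec:limits} shows that the ratio is smaller and that adaptivity affects it.

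\spara{Two-Stage Submodular Maximization.}
In the problem of \citet{balkanski} and its online version~\citep{o2ssm}, one also restricts a ground set before the objective is known. The benchmark there is the best restricted ground set of the same size. Ours is the unrestricted ground set, so those guarantees do not apply.

\spara{Rounding and Poisson Processes.}
Contention resolution schemes are due to \citet{cvz}, and submodular dominance was studied by \citet{qs}. \citet{aw} resolve contention through exchange maps. \citet{gkss} maximize submodular functions by swaps driven by Poisson clocks, and the process behind Lemma~\ref{lem:dominance} is of the same type. We compare it with independent births and deaths, which lets us control how often each element is used.

\section{Technical Preliminary}

\spara{Submodular Functions and Matroids.}
Throughout, $f:2^V\to\mathbb{R}_+$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(i\mid S)=f(S+i)-f(S)$. The polytope $\calP(\calM)$ is the convex hull of the characteristic vectors of the independent sets. In a \emph{partition matroid}, $V$ is divided into parts, and a set is independent if it respects the capacity of each part.

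\spara{Exchange Maps.}
For any two bases $I',S'$ of a matroid there is a bijection $\pi:I'\to S'$ that fixes $I'\cap S'$ and makes $S'-\pi(i)+i$ a base for every $i\in I'$~\citep{brualdi}. Given independent sets $I$ and $S$, extend them to bases, restrict this bijection to $I$, and replace every value outside $S$ by a symbol $\bot$. With the convention $S-\bot=S$, we obtain a map
\begin{equation}\label{eq:exchange}
\pi_{I,S}:I\to S\cup\{\bot\}\qquad\text{such that}\qquad S-\pi_{I,S}(i)+i\in\calI\quad\text{for all }i\in I .
\end{equation}
It fixes $I\cap S$, and each $j\in S$ has at most one preimage.

\spara{Poisson Relaxation.}
For $y\in\mathbb{R}_+^V$, let $\Pi(y)$ contain each $i$ independently with probability $1-e^{-y_i}$, and let $G(y)=\E f(\Pi(y))$. Then $\partial G/\partial y_i=\E f(i\mid\Pi(y))$. The following is the Poisson clock argument of \citet{ccpv}.

\begin{lemma}\label{lem:clock}
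Let $O$ be a random set with marginals $q$. For all $y\in\mathbb{R}_+^V$ and $\lambda\ge0$,
\[
G(y+\lambda q)\ \ge\ e^{-\lambda}G(y)+(1-e^{-\lambda})\,\E f(O).
\]
\end{lemma}
\begin{proof}
Let $g(\lambda)=G(y+\lambda q)$, and draw $\Pi=\Pi(y+\lambda q)$ independently of $O$. By submodularity and monotonicity, $g'(\lambda)=\E\sum_{i\in O}f(i\mid\Pi)\ge\E f(O)-g(\lambda)$. Integrating gives the claim.
\end{proof}

\section{Stochastic Submodular Maximization with Queries (SSMQ)}

\spara{The \SSMQ\ Problem.}
Each $i\in V$ belongs to $R$ independently with a known probability $p_i\ge p$. For $A\subseteq V$, let
\[
F(A)=\max\{f(S):S\subseteq A,\ S\in\calI\},\qquad\text{and let}\qquad \Opt=\E F(R).
\]
We fix a tie-breaking rule and write $O=O(R)$ for the set that attains $F(R)$.

A \emph{$t$-round policy} queries sets $Q_1,\dots,Q_t$ in order. It learns $Q_\tau\cap R$ at the end of round $\tau$, and it may be randomized. The \emph{history} before a round consists of all earlier queries and answers. Let $Q=\bigcup_\tau Q_\tau$. The policy has \emph{degree} $d$ if $\E|Q|\le dr$, and \emph{ratio} $\alpha$ if $\E F(Q\cap R)\ge\alpha\cdot\Opt$. One-round policies are the sparsifiers of \citet{dkp}. As in their information-theoretic results, the resource we measure is the number of queries.

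\section{Our Algorithm}

This section presents \OSQ\ (Algorithm~\ref{alg:osq}) and proves its guarantees, using two lemmas whose proofs appear in the appendix.

\subsection{Description of the Algorithm}

\spara{Fractional Relaxation.}
Before each round, let $q_i=\Pr[i\in O\mid\text{history}]$. Since $O$ is independent in $\calM$, we have $q\in\calP(\calM)$. Given the history, the unqueried elements are still active independently with their original probabilities. Hence $q_i\le p_i$ for each of them.

\spara{Algorithm.}
For a parameter $K\ge1$, the algorithm queries each unqueried element independently with probability $\min\{1,Kq_i/p_i\}$. We call an unqueried element \emph{crucial} in this round if $Kq_i>p_i$. Crucial elements are always queried, so the crucial sets of different rounds are disjoint.

\begin{algorithm}[t]
\caption{Oversample and Query (\OSQ)}\label{alg:osq}
\begin{algorithmic}[1]
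\State \textbf{Parameters:} number of rounds $t$, sampling rate $K\ge1$
\For{$\tau=1$ to $t$}
\State $q_i\gets\Pr[i\in O\mid\text{history}]$ for all $i\in V$ \Comment{Fractional solution}
\State Put each unqueried $i$ in $Q_\tau$ independently with probability $\min\{1,Kq_i/p_i\}$
\State Query $Q_\tau$
\EndFor
\State \Return the best independent subset of $(Q_1\cup\dots\cup Q_t)\cap R$
\end{algorithmic}
\end{algorithm}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $\varepsilon\in(0,1/e]$ and $K=\ln(1/\varepsilon)$. For every matroid and every monotone submodular $f$, Algorithm~\ref{alg:osq} with $t$ rounds has degree $tK/p$ and ratio
\[
\frac{1-1/e-\varepsilon}{1+\kappa/t},\qquad\text{where}\quad\kappa=e^{-(1-1/e)}-e^{-1}.
\]
\end{theorem}

With $K=9$, the ratio exceeds $0.543$ for one round and $0.584$ for two. With $t=\lceil1/\varepsilon\rceil$, it is at least $1-1/e-2\varepsilon$.

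The proof has two ingredients. The first is a contention resolution scheme whose output dominates a product distribution (Lemma~\ref{lem:dominance}). The second uses it to show that one round reaches $1-1/e$, up to a term that involves only the crucial elements (Lemma~\ref{lem:round}).

\spara{Dominance after Contention Resolution.}
Suppose that elements arrive over time, at rates that lie in the matroid polytope. We can maintain an independent set that is at least as valuable as if we had accepted every arrival and let each one expire independently at rate $1$.

\begin{lemma}\label{lem:dominance}
Let $x:[0,K]\to\calP(\calM)$ be piecewise constant. Suppose that the elements $i\in V$ arrive according to independent Poisson processes with rates $x_i(s)$. There is a randomized rule that selects a set $S\in\calI$ of arrived elements such that, for every monotone submodular $f$,
\[
\E f(S)\ \ge\ G\Big(\int_0^Ke^{-(K-s)}x(s)\,ds\Big).
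\]
\end{lemma}

The proof is in Appendix~\ref{app:dominance}. Algorithm~\ref{alg:osq} never runs this rule. It serves only to certify that a good solution exists.

\spara{The Value of One Round.}
A non-crucial element is available often enough to arrive at rate $q_i$ for $K$ units of time. For a crucial element we can guarantee only one unit, and we place it at the end, where arrivals count the most. This gives the following bound, proved in Appendix~\ref{app:round}.

\begin{lemma}\label{lem:round}
Let $K=\ln(1/\varepsilon)\ge1$. Let $C_\tau$ be the crucial set of round $\tau$, and let $A_\tau=(Q_1\cup\dots\cup Q_\tau)\cap R$. Then
\[
\E F(A_\tau)\ \ge\ (1-1/e-\varepsilon)\,\Opt-\kappa\,\E\big[f(O)-f(O\setminus C_\tau)\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Degree.} In every round $\sum_iq_i\le r$, so $\E|Q_\tau|\le Kr/p$.

\emph{Approximation guarantee.} Let $\Alg=\E F(A_t)$ and $C=\bigcup_\tau C_\tau$. The sets $C_\tau$ are disjoint, so submodularity gives, for every outcome,
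\[
\sum_{\tau=1}^t\big[f(O)-f(O\setminus C_\tau)\big]\ \le\ f(O)-f(O\setminus C)\ \le\ f(O\cap C)\ \le\ F(A_t).
\]
The last step holds because $O\cap C$ is independent, active and queried. We also have $\E F(A_\tau)\le\Alg$ for all $\tau$. Summing Lemma~\ref{lem:round} over the rounds therefore yields
\[
t\cdot\Alg\ \ge\ t\,(1-1/e-\varepsilon)\,\Opt-\kappa\cdot\Alg,
\]
which rearranges to the claim.
\end{proof}

\spara{Partition Matroids.}
When each part holds a single element, contention can be resolved part by part, and the crucial elements cause no loss. We prove the following in Appendix~\ref{app:partition}.

\begin{theorem}\label{thm:partition}
Let $\varepsilon\in(0,1)$. For partition matroids with unit capacities, Algorithm~\ref{alg:osq} with one round and $K=1/\varepsilon$ has degree $1/(\varepsilon p)$ and ratio $1-1/e-\varepsilon$.
\end{theorem}

\section{Impossibility Results}\label{sec:limits}

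Both results of this section use weighted coverage functions with $p_i=p$ for all $i$, and both hold for policies with unlimited computation. The proofs are in Appendix~\ref{app:limits}.

\spara{Any Number of Rounds.}
The first result extends the upper bound of \citet{dkp} to adaptive policies, using planted partitions in the style of \citet{feige}. It shows that the ratio $1-1/e$ in Theorems~\ref{thm:main} and~\ref{thm:partition} is optimal.

\begin{theorem}\label{thm:adaptive}
For all $p\in(0,1/2)$, $d<\infty$ and $\delta>0$, there is an instance over a partition matroid with unit capacities on which every policy of degree $d$, with any number of rounds, has ratio at most $1-e^{-1/(1-2p)}+\delta$.
\end{theorem}

\spara{One Round.}
The second result shows that Theorem~\ref{thm:partition} does not extend to larger capacities.

\begin{theorem}\label{thm:oneround}
For every integer $L\ge2$ there are constants $\eta_L,c,p_0>0$ with the following property. For every $p\le p_0$, there is an instance over a partition matroid with capacities in $\{1,L\}$ on which every one-round policy of degree at most $c\,p^{-L}$ has ratio at most $1-1/e-\eta_L$.
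\end{theorem}

Thus no one-round policy of degree $O(p^{-k})$, for a fixed $k$, approaches $1-1/e$ on all matroids. By Theorem~\ref{thm:main}, degree $O(1/p)$ and a constant number of rounds beat all such policies.

The instance consists of many small gadgets. Occasionally a gadget has $L$ free positions at once. The optimum fills them with disjoint elements, while a sparse policy can find only overlapping ones. We then add a large pool of elements, from which the optimum covers exactly what the gadgets left uncovered. A one-round policy must sample this pool before seeing the gadgets. We show that this turns its small loss on the gadgets into a loss beyond $1/e$ overall.

\section{Conclusion}

We showed that the optimal ratio for \SSMQ\ over matroids is $1-1/e$, and that $O_\varepsilon(1/p)$ queries per unit of rank in $O(1/\varepsilon)$ rounds come within $\varepsilon$ of it. With this many queries, one round suffices for partition matroids with unit capacities, but not in general.

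\spara{Limitations and Future Directions.}
For one round and degree $O(1/p)$, the optimal ratio over general matroids lies between $0.543$ and $1-1/e-\eta_2$, and our constant $\eta_2$ is very small. Its exact value remains open. Theorem~\ref{thm:oneround} also leaves open whether one round can reach $1-1/e-\varepsilon$ with a degree whose exponent in $1/p$ grows with $1/\varepsilon$. Finally, our algorithm uses the marginals of an exact optimum and an exact second stage, and we make no claim about running time.

\appendix

\section{Proof of Lemma~\ref{lem:dominance}}\label{app:dominance}

\spara{High-level description.}
We maintain an independent set by exchanges, and add deletions so that every element leaves at total rate exactly $1$. The only difference from independent births and deaths is that a birth and a death may happen together. By submodularity, this can only help.

\spara{Rounding Description.}
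On each interval where $x$ is constant, write $x=\sum_{I\in\calI}\mu_I\one_I$ as a convex combination. For the current set $S\in\calI$, and for $i\in V$ and $j\in S\cup\{\bot\}$, use the maps of Eq.~\eqref{eq:exchange} to define
\[
\varphi(i,j)=\sum_{I\ni i\,:\ \pi_{I,S}(i)=j}\mu_I .
\]
Then $\sum_j\varphi(i,j)=x_i$ for every $i$, and $\sum_i\varphi(i,j)\le1$ for every $j\in S$. Starting from $S_0=\emptyset$, the set evolves as follows.
\begin{itemize}
\item When $i$ arrives, choose $j$ with probability $\varphi(i,j)/x_i$ and replace $S$ by $S-j+i$.
\item In addition, delete each $j\in S$ at rate $1-\sum_i\varphi(i,j)$.
\end{itemize}
The set $S_s$ at time $s$ is independent and contains only arrived elements. The rule outputs $S_K$.

\spara{Potential.}
Let $\sigma(s)=e^{-(K-s)}$ and $y(s)=\int_s^K\sigma(s')x(s')\,ds'$. For a multiset $S$, form the random set $\Sigma_s(S)$ by keeping each copy in $S$ independently with probability $\sigma(s)$, and taking the union with an independent $\Pi(y(s))$. Define
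\[
\Psi_s(S)=\E f(\Sigma_s(S)).
\]
Then $\Psi_0(\emptyset)=G(y(0))$ and $\Psi_K(S)=f(S)$. It suffices to show that $\E\Psi_s(S_s)$ is nondecreasing.

Let $S\oplus i$ denote $S$ with a new copy of $i$, even if $i\in S$. We have
\begin{equation}\label{eq:add}
\Psi_s(S\oplus i)-\Psi_s(S)=\sigma(s)\,\E f\big(i\mid\Sigma_s(S)\big).
\end{equation}
The potential depends on $s$ through $y$ and through $\sigma$. For the first dependence, use $y'=-\sigma x$ and Eq.~\eqref{eq:add}. For the second, use $\sigma'=\sigma$ and the fact that $\Psi_s(S)$ is affine in the probability of keeping $j$, with slope $(\Psi_s(S)-\Psi_s(S-j))/\sigma$. Together they give
\begin{equation}\label{eq:time}
-\partial_s\Psi_s(S)=\sum_{i\in V}x_i\big[\Psi_s(S\oplus i)-\Psi_s(S)\big]+\sum_{j\in S}\big[\Psi_s(S-j)-\Psi_s(S)\big].
\end{equation}

\spara{Drift.}
Suppose that $\varphi(i,j)>0$. If $i\in S$ then $j=i$, so in every case the new set $S-j+i$ equals the multiset $(S-j)\oplus i$. We can couple $\Sigma_s(S-j)\subseteq\Sigma_s(S)$, and $f(i\mid\cdot)$ is nonincreasing because $f$ is monotone and submodular. Hence Eq.~\eqref{eq:add} gives $\Psi_s(S-j+i)-\Psi_s(S-j)\ge\Psi_s(S\oplus i)-\Psi_s(S)$. Equivalently,
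\[
\Psi_s(S-j+i)-\Psi_s(S)\ \ge\ \big[\Psi_s(S\oplus i)-\Psi_s(S)\big]+\big[\Psi_s(S-j)-\Psi_s(S)\big].
\]
Multiply by $\varphi(i,j)$, sum over $i$ and $j$, and add the contribution of the deletions. Each $i$ then has total weight $x_i$, and each $j\in S$ has total weight $1$. So the jumps change $\Psi_s$ at an expected rate that is at least the right-hand side of Eq.~\eqref{eq:time}.

The process is a finite Markov chain with piecewise constant rates. By the forward equation, $\frac{d}{ds}\E\Psi_s(S_s)\ge0$ on each piece. Since $\E\Psi_s(S_s)$ is continuous, we conclude that $\E f(S_K)\ge G(y(0))$.\qed

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

Condition on the history before round $\tau$. This fixes $q$ and $C=C_\tau$. Let $q'$ be $q$ with the coordinates in $C$ set to zero, so that $q'\in\calP(\calM)$ is the vector of marginals of $O\setminus C$. Define the rates
\[
x(s)=q'\quad\text{for }s<K-1,\qquad\qquad x(s)=q\quad\text{for }K-1\le s\le K .
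\]
The total rate $m_i=\int_0^Kx_i(s)\,ds$ equals $q_i$ for $i\in C$, and $Kq_i$ otherwise.

\spara{Thinning.}
The events $\{i\in A_\tau\}$ are independent. Their probabilities $a_i$ satisfy $a_i\ge1-e^{-m_i}$, as we check in four cases.
\begin{itemize}
\item If $i$ is known to be active, then $a_i=1$.
\item If $i$ is known to be inactive, then $m_i=0$.
\item If $i\in C$, then $a_i=p_i\ge q_i=m_i$.
\item If $i$ is unqueried and not crucial, then $a_i=Kq_i=m_i$.
\end{itemize}
For each $i\in A_\tau$ independently, with probability $(1-e^{-m_i})/a_i$, give $i$ the arrivals of a Poisson process of rate $x_i(s)$ conditioned to be nonempty. In all other cases give $i$ no arrivals. Averaged over $A_\tau$, these are independent Poisson processes with rates $x_i(s)$, and only elements of $A_\tau$ arrive.

\spara{Value.}
Let $\beta=1-e^{-1}$ and $u=e^{-1}-e^{-K}$. Then $\int_0^Ke^{-(K-s)}x(s)\,ds=uq'+\beta q$. We apply Lemma~\ref{lem:dominance}, and then Lemma~\ref{lem:clock} twice:
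\begin{align*}
\E F(A_\tau)\ \ge\ G(uq'+\beta q)\ &\ge\ (1-e^{-\beta})\,\E f(O)+e^{-\beta}G(uq')\\
&\ge\ (1-e^{-\beta})\,\E f(O)+e^{-\beta}(1-e^{-u})\,\E f(O\setminus C).
\end{align*}
Since $e^{-K}=\varepsilon$, we have $e^{-\beta-u}=e^{-1}e^{\varepsilon}\le e^{-1}(1+2\varepsilon)\le e^{-1}+\varepsilon$. Hence $e^{-\beta}(1-e^{-u})\ge\kappa-\varepsilon$. Using $1-e^{-\beta}+\kappa=1-1/e$ and $f(O\setminus C)\le f(O)$, we obtain
\[
\E F(A_\tau)\ \ge\ (1-1/e-\varepsilon)\,\E f(O)-\kappa\,\E\big[f(O)-f(O\setminus C)\big].
\]
Averaging over the history proves the lemma.\qed

\section{Proof of Theorem~\ref{thm:partition}}\label{app:partition}

The degree is bounded as in Theorem~\ref{thm:main}. For the ratio, we select at most one element of $Q\cap R$ from each part, independently across parts.

\spara{Rounding Description.}
Fix a part. Let $C$ be its set of crucial elements, and let $b$ be the sum of $q_i$ over its non-crucial elements. Draw a set $R'$ that agrees with $R$ on $C$ and is resampled everywhere else, using fresh randomness for this part. Then $R'$ has the same distribution as $R$.

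If $O(R')$ contains an element of $C$, select that element with probability $1-\varepsilon$. If nothing has been selected, call the part \emph{free}. A free part selects a uniformly random non-crucial element of $Q\cap R$ that belongs to it, if one exists.

\spara{Marginals.}
A crucial element $i$ is selected with probability $(1-\varepsilon)q_i$. The marginals in a part sum to at most $1$, so the part is free with probability $\phi\ge\varepsilon+(1-\varepsilon)b$.

Each non-crucial element $i$ lies in $Q\cap R$ with probability $Kq_i$, independently of the others and of the part being free. By Jensen's inequality, it is selected with probability at least
\[
\phi\cdot\frac{Kq_i}{1+Kb}\ \ge\ \frac{1+(1-\varepsilon)Kb}{1+Kb}\,q_i\ \ge\ (1-\varepsilon)q_i .
\]
Thus the selected set $S$ has marginals $\hat q\ge(1-\varepsilon)q$.

\spara{Dominance.}
Fix a part and a set $T$ of elements from the other parts, and let $g(X)=f(T\cup X)-f(T)$. The selection from this part has expected $g$-value $\sum_i\hat q_i\,g(\{i\})$. By subadditivity, this is at least the expected $g$-value of the restriction of $\Pi(\hat q)$ to the part. Replacing the parts one at a time gives $\E f(S)\ge G(\hat q)$. By monotonicity and Lemma~\ref{lem:clock},
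\[
\E f(S)\ \ge\ G((1-\varepsilon)q)\ \ge\ \big(1-e^{-(1-\varepsilon)}\big)\Opt\ \ge\ (1-1/e-\varepsilon)\,\Opt .\tag*{\qed}
\]

\section{Proofs of the Impossibility Results}\label{app:limits}

We use two standard facts. First,
\begin{equation}\label{eq:exp}
1-x\ \ge\ e^{-x/(1-2p)}\qquad\text{for }0\le x\le2p<1 .
\end{equation}
Second, by the Chernoff bound, a group of $m$ elements has more than $2pm$ active members with probability at most $e^{-pm/3}$.

\subsection{Proof of Theorem~\ref{thm:adaptive}}

The universe is $[m]^N$ with the uniform probability measure. There are $N$ groups of $m$ elements. Element $(g,i)$ covers the points whose $g$-th coordinate equals $i$, and it belongs to part $i$. Every part has capacity $1$, so the rank is $m$. Let $f(S)$ be the measure covered by $S$.

A whole group is independent and covers everything. Given $m$, choose $N$ so that some group is fully active with probability at least $1-1/m$. Then $\Opt\ge1-1/m$.

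A policy of degree $d$ makes more than $m^2$ queries with probability at most $d/m$. When it first queries a member of a group, the activity of that group is independent of everything seen so far. So, with probability at least $1-d/m-m^2e^{-pm/3}$, every group that it touches has at most $2pm$ active members.

On this event, an independent subset of $Q\cap R$ takes $n_g\le2pm$ elements from each group $g$, with $\sum_gn_g\le m$. By Eq.~\eqref{eq:exp}, it leaves uncovered a measure of $\prod_g(1-n_g/m)\ge e^{-1/(1-2p)}$. Taking $m$ large proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:oneround}}

\spara{Constants.}
Let $\gamma=L^{-L}$. Fix $\Lambda>0$ so large that
\[
\gamma e^{-\Lambda}>2\Pr[\mathrm{Poisson}(\Lambda)<L]^2 .
\]
This is possible because the right-hand side is $O(\Lambda^{2L-2}e^{-2\Lambda})$. For an integer $H$, let $n_0=\lceil\Lambda/(Hp)\rceil$ and $a=1-(1-p)^{n_0}$. For $o\sim\mathrm{Binomial}(H,a)$, define
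\[
\rho_0=\Pr[o=0],\qquad\rho=\Pr[o<L],\qquad\bar v=\E\Big[\min\{o,L\}+\frac{(L-o)^+}{L}\Big].
\]
If we let $p\to0$ and then $H\to\infty$, then $a\to0$ and $o$ converges in distribution to $\mathrm{Poisson}(\Lambda)$. We can therefore fix $H$, $\Delta>0$ and $p_0<1/2$ such that
\begin{equation}\label{eq:gap}
\gamma\rho_0-La-2\rho^2\ \ge\ 4\Delta\qquad\text{for all }p\le p_0 .
\end{equation}
Set $c=\Delta/(L+1)$, $\eta_L=\Delta/(2e(H+1))$ and $\theta_p=e^{-2p/(1-2p)}$. Since $\theta_p\to1$ as $p\to0$, we can decrease $p_0$ so that
\begin{equation}\label{eq:eta}
\frac{\theta_p}{e}\Big(1+\frac{\Delta}{H+1}\Big)>\frac1e+\eta_L\qquad\text{for all }p\le p_0 .
\end{equation}
Now fix $p\le p_0$. Below, $o(1)$ refers to $m\to\infty$, and $N$ is sufficiently large in terms of $m$ and $p$.

\spara{The Instance.}
There are $m$ gadgets. Each has $H$ regions called \emph{cells} and one region called its \emph{core}. Every region is a copy of the same finite probability space, on which the variables $\xi_{j,g}\in[L]$ and $\zeta_h\in[m]$ used below are independent and uniform. The total measure is $W=(H+1)m$, and $f(S)$ is the measure covered by $S$.

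Gadget $j$ forms a part of capacity $L$, which contains two kinds of elements.
\begin{itemize}
\item Each cell has $n_0$ \emph{cell elements}, each of which covers that whole cell. The cell is \emph{open} if one of them is active, which has probability $a$.
\item There are $N$ groups of $L$ \emph{core elements}. Element $(j,g,i)$ covers the points of the core of gadget $j$ where $\xi_{j,g}=i$.
\end{itemize}
Let $o_j$ be the number of open cells of gadget $j$, and let $Z_j=(L-o_j)^+$.

A \emph{profile} is an independent set $z$ of cell and core elements. It is \emph{admissible} if $f(z)\ge(\bar v-\Delta)m$ and it has core elements in at most $2\rho m$ gadgets. The remaining elements are defined from the admissible profiles.
\begin{itemize}
\item For each admissible $z$ there are $N$ groups of $m$ \emph{fillers}. In every region, filler $i$ of such a group $h$ covers the points that satisfy $\zeta_h=i$ and are not covered by $z$.
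\end{itemize}
The fillers with index $i$, over all groups, form a part of capacity $1$. The rank of the matroid is $(L+1)m$.

\spara{The Optimum.}
With probability $1-o(1)$, every gadget has a fully active core group. In gadget $j$, take active elements for $\min\{o_j,L\}$ distinct open cells, together with $Z_j$ elements of that group. The resulting profile $z^*$ has value $\sum_j(\min\{o_j,L\}+Z_j/L)$, and it uses core elements only where $Z_j>0$. By the law of large numbers, it is admissible with probability $1-o(1)$.

With probability $1-o(1)$, some filler group of $z^*$ is also fully active. Together with $z^*$, it covers everything. Hence $\Opt=(1-o(1))W$.

\spara{A Good Event.}
Consider a one-round policy of degree at most $cp^{-L}$. Its query set $Q$ is independent of $R$. Let $\mathcal Z$ consist of the profiles of the fillers in $Q$, together with one fixed admissible profile. For $z\in\mathcal Z$, define
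\begin{align*}
B_j(z)={}&\min\{o_j,L\}+Z_j/L-\gamma\one[o_j=0]+\#\{\text{open cells of gadget $j$ covered by }z\}\\
&+\one[Z_j>0\text{ and $z$ has a core element in gadget }j].
\end{align*}
For fixed $z$, these variables are independent and lie in $[-1,2L+2]$. By admissibility and Eq.~\eqref{eq:gap},
\[
\E\sum_jB_j(z)\ \le\ (\bar v-\gamma\rho_0+La+2\rho^2)\,m\ \le\ (\bar v-4\Delta)\,m .
\]
Let $\mathcal G$ be the event that all of the following hold:
\begin{enumerate}
\item $|Q|\le m^2$;
\item every filler group that meets $Q$ has at most $2pm$ active members;
\item $\sum_jB_j(z)\le(\bar v-3\Delta)m$ for every $z\in\mathcal Z$.
\end{enumerate}
Markov's inequality gives the first condition with probability $1-o(1)$. Given such a $Q$, the other two follow from the Chernoff and Hoeffding bounds and a union bound over at most $m^2+1$ events each. Thus $\Pr[\mathcal G]=1-o(1)$.

Let $\Phi$ be the number of gadgets in which some core group lies entirely in $Q\cap R$. Then
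\begin{equation}\label{eq:phi}
\E\Phi\ \le\ p^L\,\E|Q|\ \le\ c\,(L+1)\,m\ =\ \Delta m .
\end{equation}

\spara{The Gadgets.}
Let $S\subseteq Q\cap R$ be independent, and let $S_0$ be its set of cell and core elements. Write $w(S_0,z)$ for the measure covered by both $S_0$ and $z$. We claim that, for every $z\in\mathcal Z$,
\begin{equation}\label{eq:gadget}
f(S_0)+w(S_0,z)\ \le\ \sum_jB_j(z)+\Phi .
\end{equation}
Fix a gadget $j$. Since $S_0$ covers only open cells, its overlap with $z$ on the cells is at most the fourth term of $B_j(z)$. Suppose that $S_0$ covers $\min\{o_j,L\}-k$ cells, where $k\ge0$. Then it has at most $Z_j+k$ core elements, which cover at most $(Z_j+k)/L$.

The overlap on the core is at most the last term of $B_j(z)$ if $Z_j>0$, and at most $k/L$ if $Z_j=0$. Since $2k/L\le k$, the gadget contributes at most $B_j(z)+\gamma\one[o_j=0]$ to the left-hand side of Eq.~\eqref{eq:gadget}.

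It remains to save $\gamma$ when $o_j=0$ and the gadget is not counted by $\Phi$. In that case $k=0$, and $S_0$ uses at most $L$ core groups, with at most $L-1$ elements from each. Every such group misses at least a $1/L$ fraction of the core, independently of the others. So the core coverage is at most $1-\gamma$, whereas we allowed $Z_j/L=1$ for it. As $\gamma\le1$, this proves Eq.~\eqref{eq:gadget}.

On the event $\mathcal G$, admissibility and Eq.~\eqref{eq:gadget} give
\begin{equation}\label{eq:deficit}
f(z)-f(S_0)-w(S_0,z)\ \ge\ 2\Delta m-\Phi\qquad\text{for all }z\in\mathcal Z .
\end{equation}

\spara{The Fillers.}
Assume that $\mathcal G$ holds. Let $S$ contain $n_h\le2pm$ fillers of group $h$, and let $z(h)$ be the profile of that group. Note that $\sum_hn_h\le m$.

Fix a region and the values of all the variables $\xi$. This determines the indicator $\chi_z$ that a profile $z$ covers the point. Over the variables $\zeta$, the fillers in $S$ miss the point with probability
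\[
\prod_h\Big(1-\frac{n_h}{m}(1-\chi_{z(h)})\Big)\ \ge\ e^{-\lambda/(1-2p)},\qquad\text{where}\quad\lambda=\sum_h\frac{n_h}{m}(1-\chi_{z(h)}),
\]
by Eq.~\eqref{eq:exp}. Choose a probability vector $\nu$ on $\mathcal Z$ that gives each $z$ weight at least $\sum_{h:z(h)=z}n_h/m$. It does not depend on the point, and $\lambda\le1-\sum_z\nu_z\chi_z$. Using $\lambda\le1$ and $e^x\ge1+x$, we get
\[
e^{-\lambda/(1-2p)}\ \ge\ \theta_p\,e^{-\lambda}\ \ge\ \frac{\theta_p}{e}\Big(1+\sum_z\nu_z\chi_z\Big).
\]
Now integrate over the points that $S_0$ does not cover, and apply Eq.~\eqref{eq:deficit}:
\[
W-f(S)\ \ge\ \frac{\theta_p}{e}\Big(W-f(S_0)+\sum_z\nu_z\big[f(z)-w(S_0,z)\big]\Big)\ \ge\ \frac{\theta_p}{e}\,(W+2\Delta m-\Phi).
\]

\spara{Conclusion.}
On $\mathcal G$, the last bound holds for every independent $S\subseteq Q\cap R$. Outside $\mathcal G$, we use $F(Q\cap R)\le W$. Taking expectations and applying Eq.~\eqref{eq:phi},
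\[
\frac{\E F(Q\cap R)}{W}\ \le\ 1-\frac{\theta_p}{e}\Big(1+\frac{\Delta}{H+1}\Big)+o(1).
\]
The error term does not depend on the policy, and $\Opt=(1-o(1))W$. By Eq.~\eqref{eq:eta}, the ratio is at most $1-1/e-\eta_L$ for all sufficiently large $m$.\qed

\end{document}
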